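\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Twisted conjugacy in Artin and Coxeter groups\\ via signs of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Soroko's theorem that a nonspherical Artin
or Coxeter group has infinitely many twisted conjugacy classes with respect to
any length-preserving automorphism. The proof has no case distinctions, and of
the theory of Coxeter groups it uses only the first properties of roots. It also
shows that all twisted Coxeter elements of an infinite Coxeter group have
infinite order, which answers the first part of a question of Soroko.

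\smallskip\noindent
{\bf 2020 Mathematics Subject Classification~}
Primary: 20F55, 20F36; Secondary: 20E45.

\smallskip\noindent
{\bf Keywords~}
Reidemeister number, Artin groups, Coxeter groups, root systems, twisted Coxeter
elements.
\end{abstract}

\section{Introduction}

An automorphism $\varphi$ of a group $G$ gives an action of $G$ on itself, in
which $x$ sends $z$ to $xz\varphi(x)^{-1}$. The orbits are the
\emph{$\varphi$-twisted conjugacy classes}, and the \emph{Reidemeister number}
$R(\varphi)$ counts them. If this number is infinite for every $\varphi$, then
$G$ is said to have \emph{property $R_\infty$}.

Fix a finite set $S$ and a \emph{Coxeter matrix} $(m_{st})_{s,t\in S}$, so that
$m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$. The
associated \emph{Artin group} has generating set $S$ and one relation
$sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, for each pair $s\ne t$
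with $m_{st}<\infty$. Imposing in addition $s^2=1$ for all $s\in S$ gives the
\emph{Coxeter group} $W$. Both groups are \emph{nonspherical} when $W$ is
infinite. An automorphism of either group is \emph{length-preserving} when it
maps $S$ into $S\cup S^{-1}$. A \emph{graph automorphism} is a permutation
$\delta$ of $S$ that preserves the Coxeter matrix; we regard it as an
automorphism of $W$. If $s_1,\dots,s_r$ are representatives of the
$\delta$-orbits in $S$, one from each orbit and in any order, then
\[
g=s_1\cdots s_r\,\delta\ \in\ W\rtimes\langle\delta\rangle
\]
is a \emph{twisted Coxeter element}, a notion due to Springer~\cite{Spr74}.

Our purpose is to simplify the proof of the following recent result.

\begin{thm}[{Soroko~\cite[Theorem~1]{Sor26}}]\label{thm:main}
If $\varphi$ is a length-preserving automorphism of a nonspherical Artin or
Coxeter group $G$, then $R(\varphi)=\infty$.
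\end{thm}

Some Artin groups of large type had been treated earlier by
Juh\'asz~\cite{Juh}. In~\cite{Sor26}, Theorem~\ref{thm:main} is combined with
descriptions of automorphism groups to obtain property $R_\infty$ for several
families, among them the affine Coxeter groups and the large-type
free-of-infinity Artin groups of rank at least $2$.

The proof in~\cite{Sor26} reduces to a graph automorphism $\delta$ of $W$ and
then takes two steps:
\begin{itemize}
\item It finds an element of infinite order in the coset $W\delta$. This
requires three cases, together with Howlett's theorem on Coxeter
elements~\cite{How82} and the theorems of H\'ee--M\"uhlherr~\cite{Hee91,Muh93}
and Nuida~\cite{Nui07} on the subgroup fixed by~$\delta$.
\item It separates the conjugacy classes of the powers of this element by
translation length. This uses the CAT(0) property of the Davis complex and the
theory of semisimple isometries.
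\end{itemize}
We keep this outline, but need none of these tools. The second step becomes a
count of sign changes along an orbit of roots. For the first, summing the orbit
of a single vector gives a stronger statement.

\begin{thm}\label{thm:order}
If $W$ is infinite and $\delta$ is a graph automorphism, then every twisted
Coxeter element of $W\rtimes\langle\delta\rangle$ has infinite order.
\end{thm}

Theorem~\ref{thm:order} answers the first part of~\cite[Question~3]{Sor26},
without the irreducibility assumed there. It was known in the following cases,
neither of which we use:
\begin{itemize}
\item for $\delta=\mathrm{id}$, by Howlett~\cite{How82} (see also
Speyer~\cite{Spe09});
\item for affine $W$, by Mohrdieck~\cite[Section~2.4]{Moh} and
He--Nie~\cite[Proposition~3.1]{HN14}.
\end{itemize}

Our two lemmas are proved in full, but their ideas are not new.
Lemma~\ref{lem:fixed} appears for Kac--Moody Weyl groups, with essentially the
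same proof, in~\cite[Proposition~2.4]{Moh}, where the untwisted case is credited
to Coleman~\cite{Col89}. Lemma~\ref{lem:growth} is an instance of Haglund's
undistortion theorem~\cite{Hag}. We prove it by Cornulier's method of
orbits~\cite[Section~6.A]{Cor}, applied to the action on roots in the spirit
of~\cite{BJS88}. Adjoining a generator to a Coxeter system and averaging over a
finite orbit are both standard devices; the latter is familiar from the proof of
Tits' theorem on finite subgroups of $W$. What we add is the deduction of
Theorem~\ref{thm:order} from Lemma~\ref{lem:fixed}, and the resulting proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Write $\ell$ for the word length on $W$ with respect to $S$. Let $V$ be the real
vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form
$B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, which is read as $-1$ when
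$m_{st}=\infty$. The following textbook facts are all that we quote about
Coxeter groups.

\begin{thm}[{\cite[Sections~5.3, 5.4 and~5.6]{Hum90}}]\label{thm:roots}
For every Coxeter matrix the following hold.
\begin{enumerate}
\item The formula $sv=v-2B(v,\alpha_s)\alpha_s$ defines a linear action of $W$
on $V$ that preserves $B$. The order of $st$ in $W$ is $m_{st}$.
\item Call the elements of $\Phi=\{w\alpha_s\mid w\in W,\ s\in S\}=-\Phi$
\emph{roots}. Each root $\beta$ is either \emph{positive} (all coordinates are
$\ge0$, written $\beta>0$) or \emph{negative} (all coordinates are $\le0$,
written $\beta<0$).
\item For $w\in W$, the set $N(w)=\{\beta\in\Phi\mid \beta>0,\ w\beta<0\}$ has
exactly $\ell(w)$ elements.
\end{enumerate}
\end{thm}

Given a graph automorphism $\delta$, let
$\widehat W=W\rtimes\langle\delta\rangle$, where
$\delta w\delta^{-1}=\delta(w)$. The linear map
$\alpha_s\mapsto\alpha_{\delta(s)}$ preserves $B$ and conjugates the reflection
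$s$ to the reflection $\delta(s)$. Letting $\delta$ act by this map, we obtain
an action of $\widehat W$ on $V$ in which $\delta$ permutes the positive roots.
Set $\ell(w\delta^j)=\ell(w)$, and define $N(x)$ for $x\in\widehat W$ by the
formula above. Then
\[
|N(x)|=\ell(x)\qquad\text{and}\qquad \ell(xy)\le\ell(x)+\ell(y)
\qquad\text{for all }x,y\in\widehat W.
\]
Since $S$ and $\langle\delta\rangle$ are finite, $\ell$ is unbounded on every
infinite subset of $\widehat W$.

We need one extra dimension. Adjoin to $S$ a new element $o$, with
$m_{os}=\infty$ for all $s\in S$ and $\delta(o)=o$, and put $e=\alpha_o$. The
same construction for the larger Coxeter matrix extends $B$, and the
$B$-preserving action of $\widehat W$, to $V\oplus\mathbb Re$. The word ``root''
will still mean an element of $\Phi\subset V$. As $B(e,\alpha_s)=-1$ for all
$s\in S$, we have
\begin{equation}\label{eq:neg}
B(e,\beta)<0\qquad\text{for every positive root }\beta.
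\end{equation}

\section{Proofs}

We keep the notation of Section~\ref{sec:prelim}.

\begin{lem}\label{lem:fixed}
If $v\in V\oplus\mathbb Re$ is fixed by a twisted Coxeter element
$s_1\cdots s_r\delta$, then $B(v,V)=0$.
\end{lem}

\begin{proof}
Applying $s_r,\dots,s_1$ in turn takes $\delta v$ to $v$. In this process $s_i$
adds some multiple $a_i\alpha_{s_i}$ to the current vector, so
\[
v-\delta v=a_1\alpha_{s_1}+\dots+a_r\alpha_{s_r}.
\]
Add up the coordinates indexed by the $\delta$-orbit of $s_i$. The left side
gives $0$, because $\delta$ permutes these coordinates, and the right side gives
$a_i$. Hence all $a_i$ vanish, which means that $\delta v=v$ and that each $s_i$
fixes $v$. Every $s\in S$ has the form $\delta^js_i\delta^{-j}$, so $sv=v$, that
is, $B(v,\alpha_s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that a twisted Coxeter element $g$ has finite order $n$. Then $g$ fixes
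$v=\sum_{k=1}^{n}g^{-k}e$. Since $W$ is infinite, the sets $N(w)$ are
arbitrarily large, so there are infinitely many positive roots. Choose one,
$\beta$, outside the finite set $N(g)\cup\dots\cup N(g^n)$. Then
$g\beta,\dots,g^n\beta$ are all positive, and Lemma~\ref{lem:fixed}
and~\eqref{eq:neg} give the contradiction
\[
0=B(v,\beta)=\sum_{k=1}^{n}B(e,g^k\beta)<0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:growth}
If $g\in\widehat W$ has infinite order, then $\ell(g^n)\ge n$ for all $n\ge1$.
\end{lem}

\begin{proof}
If $\beta\in N(g^n)$, then one of $\beta,g\beta,\dots,g^{n-1}\beta$ lies in
$N(g)$. So the sets $N(g^n)$, whose sizes are unbounded, are all covered by the
finitely many $\langle g\rangle$-orbits that meet $N(g)$. Hence
$|N(g^n)\cap O|$ is unbounded for one such orbit $O$. The set $N(g^n)\cap O$
consists of positive roots and its image under $g^n$ consists of negative roots,
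so $O$ contains infinitely many roots of each sign.

List $O$ without repetition as $\beta_k=g^k\beta_0$, $k\in\mathbb Z$. Since
$N(g)$ is finite, this sequence passes from positive to negative only finitely
often, and therefore changes sign only finitely often. As both signs occur
infinitely often, its two tails have opposite signs. Replacing $\beta_0$ by
$-\beta_0$ if necessary, we have $\beta_k>0$ for $k\ll0$ and $\beta_k<0$ for
$k\gg0$. In each residue class modulo $n$, the largest $k$ with $\beta_k>0$
satisfies $\beta_k\in N(g^n)$. Thus $|N(g^n)|\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\colon G\to W$ be the natural surjection, which is the identity if $G=W$.
The automorphism $\varphi$ permutes the finite set $S\cup S^{-1}$, so
$\varphi^m=\mathrm{id}$ for some $m\ge1$, and $\varphi$ preserves $\ker q$, the
normal closure of $\{s^2\mid s\in S\}$. It therefore induces an automorphism
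$\delta$ of $W$ with $\delta^m=\mathrm{id}$ that permutes $S$. Since $m_{st}$ is
the order of $st$, this is a graph automorphism.

For $x\in\widehat W$, put
\[
\tau(x)=\lim_{n\to\infty}\frac{\ell(x^n)}{n}.
\]
Subadditivity of $\ell$ shows that the limit exists, is finite, and is invariant
under conjugation. Clearly $\tau(x^j)=j\tau(x)$ for $j\ge1$. For $y,z\in G$ we
have
\[
q\bigl(yz\varphi(y)^{-1}\bigr)\,\delta=q(y)\cdot q(z)\delta\cdot q(y)^{-1},
\]
so the function $z\mapsto\tau(q(z)\delta)$ is constant on each $\varphi$-twisted
conjugacy class. Its set of values is $\tau(W\delta)$.

Now let $g\in W\delta$ be a twisted Coxeter element. Theorem~\ref{thm:order} and
Lemma~\ref{lem:growth} give $\tau(g)\ge1$. The powers $g^{1+km}$, $k\ge0$, lie
in $W\delta$, and the numbers $\tau(g^{1+km})=(1+km)\tau(g)$ are pairwise
distinct. Hence $\tau(W\delta)$ is infinite, and $R(\varphi)=\infty$.
\end{proof}

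\begin{rem}
The proof exhibits the classes explicitly. Write $g=s_1\cdots s_r\delta$, and
read the word $c=s_1\cdots s_r$ in $G$. The elements
\[
z_k=c\,\varphi(c)\,\varphi^2(c)\cdots\varphi^{km}(c),\qquad k\ge0,
\]
satisfy $q(z_k)\delta=g^{1+km}$, so no two of them are $\varphi$-twisted
conjugate.
\end{rem}

\section{Open questions}

For a twisted Coxeter element $g=s_1\cdots s_r\delta$ of an infinite Coxeter
group, we have obtained $n\le\ell(g^n)\le rn$ for all $n\ge1$. This determines
$\ell(g^n)$ when $\delta$ is transitive on $S$. In general our argument does not
settle the second part of Soroko's question, which is not needed for
Theorem~\ref{thm:main}.

\begin{quest}[{\cite[Question~3]{Sor26}}]
For $W$ infinite and irreducible, must a twisted Coxeter element $g$ satisfy
$\ell(g^n)=rn$ for all $n\ge1$?
\end{quest}

The answer is yes if $\delta=\mathrm{id}$~\cite{Spe09,Mar14} or if $W$ is
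affine~\cite{HN14}.

\begin{thebibliography}{99}

\bibitem{BJS88}
M.~Bo\.zejko, T.~Januszkiewicz and R.~J.~Spatzier,
\emph{Infinite Coxeter groups do not have Kazhdan's property},
J. Operator Theory \textbf{19} (1988), 63--67.

\bibitem{Col89}
A.~J.~Coleman,
\emph{Killing and the Coxeter transformation of Kac--Moody algebras},
Invent. Math. \textbf{95} (1989), 447--477.

\bibitem{Cor}
Y.~Cornulier,
\emph{Group actions with commensurated subsets, wallings and cubings},
arXiv:1302.5982.

\bibitem{Hag}
F.~Haglund,
\emph{Isometries of CAT(0) cube complexes are semi-simple},
arXiv:0705.3386.

\bibitem{HN14}
X.~He and S.~Nie,
\emph{Minimal length elements of extended affine Weyl groups},
Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem{Hee91}
J.-Y.~H\'ee,
\emph{Syst\`emes de racines sur un anneau commutatif totalement ordonn\'e},
Geom. Dedicata \textbf{37} (1991), 65--102.

\bibitem{How82}
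R.~B.~Howlett,
\emph{Coxeter groups and $M$-matrices},
Bull. London Math. Soc. \textbf{14} (1982), 137--141.

\bibitem{Hum90}
J.~E.~Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge Stud. Adv. Math. \textbf{29}, Cambridge Univ. Press, 1990.

\bibitem{Juh}
A.~Juh\'asz,
\emph{Twisted conjugacy in certain Artin groups},
in: Ischia Group Theory 2010, World Scientific, 175--195.

\bibitem{Mar14}
T.~Marquis,
\emph{Conjugacy classes and straight elements in Coxeter groups},
J. Algebra \textbf{407} (2014), 68--80.

\bibitem{Moh}
S.~Mohrdieck,
\emph{A Steinberg cross-section for non-connected affine Kac--Moody groups},
arXiv:math/0401203.

\bibitem{Muh93}
B.~M\"uhlherr,
\emph{Coxeter groups in Coxeter groups},
in: Finite geometry and combinatorics, London Math. Soc. Lecture Note Ser.
\textbf{191}, Cambridge Univ. Press, 1993, 277--287.

\bibitem{Nui07}
K.~Nuida,
\emph{Almost central involutions in split extensions of Coxeter groups by graph
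automorphisms}, arXiv:math/0512210.

\bibitem{Sor26}
I.~Soroko,
\emph{Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms
are length-preserving}, arXiv:2610.13904.

\bibitem{Spe09}
D.~E.~Speyer,
\emph{Powers of Coxeter elements in infinite groups are reduced},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\bibitem{Spr74}
T.~A.~Springer,
\emph{Regular elements of finite reflection groups},
Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
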